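# Ergodicity breaking in the clean Bose-Hubbard chain in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the clean Bose-Hubbard chain has a non-ergodic regime that survives as $L\to\infty$, and we locate its onset. At every energy density above the infinite-temperature value, and for every hopping $J$, almost all eigenstates carry a condensate of order $\sqrt L$ bosons on one site. This settles, for the chain, a conjecture of Huveneers and Theil. Each such eigenstate splits into $L$ components that break translation symmetry and are stationary up to times $e^{b\sqrt L}$, with an explicit range of $b$. The energy imbalance is frozen for the same time. The regime extends down to energies only $zL^{2/3}$ above the infinite-temperature energy. There it ends in a first-order transition at a critical hopping, given for unit filling and unit interaction by $J_c^2=(2/\ln2)(z/3)^{3/2}-4$. No thermalization hypothesis is used.

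## I. Introduction

An isolated quantum system is expected to thermalize because its eigenstates look thermal to local probes [1]. Disorder can prevent this. It is much less clear when a non-integrable, translation-invariant system can keep a memory of its initial state.

The Bose-Hubbard chain is a standard test case. Non-thermal behaviour at strong repulsion was reported in Ref. [2] and glassy dynamics in Ref. [3]. Russomanno, Fava and Fazio [4] then found a non-ergodic regime at small hopping. It differs from many-body localization and appears unrelated to the multiplets of the spectrum. Their evidence comes from diagonalizing chains of at most 11 sites, and they leave open whether the regime is a finite-size effect. The rigorous asymptotic localization of Ref. [5] concerns a different limit, that of large density.

A second line of work concerns high energies. At filling $\nu$, no Gibbs state has energy density above $U\nu^2$ [6,7]. Huveneers and Theil [8] proved that at $J=0$ the excess energy condenses on one site, as Chatterjee had shown for continuous occupations [9]. They conjectured the same threshold for $J>0$. Their supporting argument assumes eigenstate thermalization, and their discussion of dynamics is heuristic.

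For the classical discrete nonlinear Schrödinger equation without hopping, Gradenigo *et al.* [10] located the transition at an excess energy of order $L^{2/3}$. This is the scale known from sums of stretched-exponential variables [11]. Arezzo and Scardicchio [12] recently replaced the dynamics of that classical model by Brownian motion on the energy surface and proved stretched-exponential equilibration times. They identified the bottleneck, two equal condensates, and the factor $\sqrt2-1$ that it produces. They note that the transfer to Hamiltonian dynamics is unproven.

Here we treat the quantum Hamiltonian itself, with arbitrary hopping and unitary dynamics. There are two obstacles. The norm of the hopping term is at least of the order of the excess energy. Also, the relevant eigenstates are so rare that variance estimates say nothing about them. We overcome both by computing the far tails of the energy distribution of an individual Fock state.

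The scope of the results should be kept in mind. They concern energy shells above the peak of the density of states. These shells have maximal entropy density but contain a vanishing fraction of all eigenstates. We do not determine the entanglement slope, participation exponent or level statistics that Ref. [4] measures at the peak, and our $J_c$ is not the crossover seen there. Ergodicity breaking is meant as for a ferromagnet, with $L\to\infty$ taken before $t\to\infty$.

Section II introduces the model. Sections III, IV and V treat the spectrum, the eigenstates and the dynamics, and Sec. VI concludes. The estimates are proved in Appendices A–C.

## II. Model and methods

### A. The model

We use the conventions of Ref. [4]. On a ring of $L$ sites,

$$H=V+T,\qquad V=\sum_j v(n_j),\qquad v(n)=\frac U2n(n-1),\qquad T=-\frac J2\sum_j\big(a_j^\dagger a_{j+1}+{\rm H.c.}\big).\tag{1}$$

The parameters $U>0$, $J\in\mathbb R$ and $\nu>0$ are fixed, and there are $N=\nu L$ bosons. The Hilbert space has dimension $D$ and Fock basis $|\boldsymbol n\rangle$. Note that $\|T\|\le|J|N$.

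We let $\varphi_\alpha$ be any orthonormal eigenbasis, with energies $E_\alpha$. The subspace invariant under all translations and reflections, used in Ref. [4], is $\mathcal H_S$. We define

$$E_\infty=U\nu^2L,\quad \kappa=\ln(1+1/\nu),\quad \sigma_V^2=U^2\nu^2(1+\nu)^2,\quad \sigma_T^2=\tfrac12J^2\nu(1+\nu),$$

and $\sigma^2=\sigma_V^2+\sigma_T^2$. The last quantity is the energy variance per site at infinite temperature [7].

### B. Quantities and observables

Fix $a\in[1/3,1/2]$ and put $K=L^a$ and $E(z)=E_\infty+zK^2$. For $z>0$ and $0<w\le\infty$ we study the shell

$$\mathcal S=\{\alpha:\ E(z)\le E_\alpha<E(z+w)\}.$$

For $a=1/2$ the shell starts at energy density $\varepsilon=U\nu^2+z$. For $a<1/2$ its lower edge has the infinite-temperature energy density in the limit.

"Almost all" means all but a fraction $e^{-cK}$ for large $L$. The positive constants $c$ and $C$ may change from line to line and never depend on $L$.

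Let $n_{(1)}\ge n_{(2)}$ be the two largest occupations. Let $\Pi_j$ project on the Fock states in which site $j$ is strictly the most occupied. For even $L$ we also use the energy imbalance

$$\mathcal I=\frac1L\sum_j(-1)^jv(n_j).$$

Finally, set $\chi=\lim L/K^3$, so that $\chi=1$ for $a=1/3$ and $\chi=0$ otherwise. Define

$$G(y)=\sup_{\theta\ge0}\big(\theta y-\tfrac12\chi\sigma^2\theta^2\big),\qquad F(k)=\kappa k+G\big(z-\tfrac U2k^2\big),\qquad \tilde F(k)=\sqrt2\,\kappa k+G\big(z-\tfrac U2k^2\big),$$

$$I(z)=\min_{k\ge0}F(k),\qquad \tilde I(z)=\min_{k\ge0}\tilde F(k),\qquad B(z)=\tilde I(z)-I(z).\tag{2}$$

Here $F(k)$ is the entropy cost, in units of $K$, of putting $kK$ bosons on one site and leaving the remaining excess energy to the background. The function $\tilde F$ is the cost when two equal condensates share that energy.

## III. Spectral properties

**Theorem 1.** *For every $J$ and $z>0$,*

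$$|\mathcal S|=D\,e^{-K(I(z)+o(1))}.$$

*The same formula counts the eigenstates of the shell that lie in $\mathcal H_S$.*

The proof is in Appendix B. We now evaluate Eq. (2).

For $a>1/3$, $G(y)$ is zero for $y\le0$ and infinite for $y>0$. The minimizer of $F$ and the two rates are

$$k_*=\sqrt{2z/U},\qquad I=\kappa k_*,\qquad B=(\sqrt2-1)\kappa k_*.\tag{3}$$

For $a=1/3$, $G(y)=\max(y,0)^2/2\sigma^2$, and every minimizer has $x=k\sqrt{U/2z}<1$. For $0\le x\le1$,

$$\frac{2\sigma^2}{z^2}F=\beta x+(1-x^2)^2,\qquad \beta=2\sigma^2\kappa\sqrt{2/U}\,z^{-3/2}.$$

This falls below its value at $x=0$ exactly when $\beta<2x-x^3$. The right side is largest at $x^2=2/3$. The threshold is therefore

$$z_c=3\,U^{-1/3}\big(\kappa\sigma^2/2\big)^{2/3}.\tag{4}$$

For $z<z_c$ the unique minimizer is $k_*=0$, and $B=0$. For $z>z_c$ it is the larger positive root of $Uk(z-Uk^2/2)=\kappa\sigma^2$, and $Uk_*^2/2>2z/3$. In that case $B>0$, because $\tilde F(0)=F(0)>I$ and $\tilde F(k)>F(k)$ for $k>0$. In all cases $I$ is strictly increasing in $z$.

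## IV. Behaviour of the eigenstates

**Theorem 2.** *Let $a>1/3$, or let $a=1/3$ and $z\ne z_c$. Fix $\eta>0$. In almost all eigenstates of the shell, a measurement of the occupations gives*

$$|n_{(1)}/K-k_*|\le\eta,\qquad n_{(2)}/K\le\eta$$

*with probability at least $1-e^{-cK}$.*

The proof is in Appendix B. At $a=1/2$ the theorem says that one site holds about $\sqrt{2(\varepsilon-U\nu^2)L/U}$ bosons, and hence the whole excess energy. This is the condensation conjectured in Ref. [8], and it requires no smallness of $J/U$.

At $a=1/3$ the hopping enters through $\sigma^2$. Take $\nu=U=1$, so that $\sigma^2=4+J^2$ and $\kappa=\ln2$. For $z>3(2\ln2)^{2/3}$, the condition $z>z_c$ becomes

$$|J|<J_c(z)=\Big[\frac2{\ln2}\Big(\frac z3\Big)^{3/2}-4\Big]^{1/2}.\tag{5}$$

Below $J_c$ the eigenstates have a condensate carrying more than two thirds of the excess energy. Above $J_c$ they have no site with of order $L^{1/3}$ bosons. The transition is thus discontinuous. Larger hopping destroys the condensate because it makes it cheaper to store energy in the background.

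By Theorem 1, the shell loses only a factor $e^{o(K)}$ on restriction to $\mathcal H_S$. Every statement about almost all eigenstates therefore also holds inside $\mathcal H_S$.

## V. Dynamics of the imbalance

### A. Symmetry-breaking components

**Theorem 3.** *Let $a>1/3$, or let $a=1/3$ and $z>z_c$. Fix $0<b<B(z)$. For almost all $\alpha\in\mathcal S$, the vectors $\varphi_{\alpha,j}=\Pi_j\varphi_\alpha$ satisfy*

$$\Big\|\varphi_\alpha-\sum_j\varphi_{\alpha,j}\Big\|^2\le e^{-cK},\qquad \sup_{|t|\le e^{bK}}\sum_j\big\|e^{-i(H-E_\alpha)t}\varphi_{\alpha,j}-\varphi_{\alpha,j}\big\|^2\le e^{-cK}.\tag{6}$$

The proof is in Appendix C. In a momentum eigenstate the $L$ components have equal norms. Such an eigenstate is therefore a cat state of $L$ translates. Each translate has its condensate on a definite site, and its whole wave function is stationary, up to a phase, until time $e^{bK}$.

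At finite energy density, Eq. (3) bounds the lifetime below by

$$\exp\Big[\big(\sqrt2-1-o(1)\big)\ln(1+1/\nu)\sqrt{2(\varepsilon-U\nu^2)L/U}\,\Big].\tag{7}$$

The bound holds for every $J$, so it cannot depend on gaps between multiplets.

### B. Frozen observables

**Corollary 1.** *Let $a=1/2$, $L$ be even, $0<b<B$ and $\eta>0$. For almost all $\alpha\in\mathcal S$,*

$$\sup_{|t|\le e^{b\sqrt L}}\Big|\langle\varphi_\alpha|\mathcal I(t)\,\mathcal I|\varphi_\alpha\rangle-(\varepsilon-U\nu^2)^2\Big|\le\eta.$$

The mean of $\mathcal I$ vanishes in every momentum eigenstate. So the connected autocorrelation of this intensive observable does not decay in the thermodynamic limit.

The memory is also seen after a quench from a product state.

**Corollary 2.** *Let $a>1/3$ and $0<b<B$, and choose any times $|t_L|\le e^{bK}$. Almost all Fock states with $V(\boldsymbol n)\ge E(z)$ have a unique most occupied site $j$ and satisfy $\langle\boldsymbol n|\Pi_j(t_L)|\boldsymbol n\rangle\ge1-e^{-cK}$.*

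Both corollaries are proved in Appendix C.

## VI. Conclusion

The clean Bose-Hubbard chain breaks ergodicity in the thermodynamic limit. It does so for every hopping at energy densities above $U\nu^2$, and for $|J|<J_c(z)$ at energies $E_\infty+zL^{2/3}$. The mechanism is an entropic barrier against moving a single condensate.

Three questions remain open. We have no upper bound on the lifetime, although the conjecture of Ref. [12] for Brownian motion suggests that Eq. (7) is sharp. For $|J|>J_c$ we prove the absence of a condensate, but not thermalization. The large-$L$ behaviour of the entanglement and level statistics at the peak of the density of states is also undecided.

## Appendix A: Energy distribution of a Fock state

### 1. Regular configurations

Let $\mathbb P$ and $\mathbb E$ denote probability and expectation for the uniform distribution on Fock states. This is the law of independent occupations with distribution $p(n)=(1-e^{-\kappa})e^{-\kappa n}$, conditioned on $\sum_jn_j=N$. The condition has probability of order $L^{-1/2}$. Upper bounds for independent occupations therefore transfer to $\mathbb P$ at the price of a factor $C\sqrt L$.

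Let bond $j$ join sites $j$ and $j+1$. Then

$$\langle\boldsymbol n|T^2|\boldsymbol n\rangle=\sum_jt_j,\qquad t_j=\frac{J^2}4\big[n_j(n_{j+1}+1)+n_{j+1}(n_j+1)\big].$$

Under the product law, $t_j$ has mean $\sigma_T^2$.

Fix $M\geq1$. Let $\mathcal R$ be the set of configurations with the following properties.

- **(R1)** The sites with $n_j>K^{1/4}$ hold at most $MK$ bosons in total.
- **(R2)** $|\sum_jt_j-\sigma_T^2L|\le K^{11/4}$.
- **(R3)** For every nontrivial translation or reflection $g$, the configurations $g\boldsymbol n$ and $\boldsymbol n$ differ on at least $c_0L$ sites.

For a small enough $c_0>0$,

$$\mathbb P(\mathcal R^c)\le e^{-\kappa MK/2+o(K)}.\tag{A1}$$

For (R1), apply Markov's inequality to $\exp[\frac\kappa2\sum_jn_j1(n_j>K^{1/4})]$. Its mean under the product law tends to 1.

Given (R1), the bonds touching a site with $n_j>K^{1/4}$ contribute $O(K^2)$ to $\sum_jt_j$. Setting their terms to zero leaves variables bounded by $CK^{1/2}$, whose sum has mean $\sigma_T^2L+o(1)$. Split the bonds into three classes of disjoint bonds. Hoeffding's inequality and $L\le K^3$ show that (R1) holds and (R2) fails with probability at most $e^{-cK^{3/2}}$.

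For (R3), each $g$ provides at least $L/4$ disjoint pairs $\{j,gj\}$. Their occupations differ independently with a fixed positive probability. So (R3) fails with probability at most $e^{-cL}$. This proves Eq. (A1).

### 2. Exponential moments

Replace $v(n)$ by $v(\min(n,\lfloor MK\rfloor))$, and call the resulting operators $V'$ and $H'=V'+T$. One hop changes $V'$ by at most $UMK$, and $V'=V$ on $\mathcal R$. For $|\theta|\le\Theta$ put

$$\lambda=\theta/K,\qquad Y_{\boldsymbol n}=\langle\boldsymbol n|e^{\lambda(H'-V'(\boldsymbol n))}|\boldsymbol n\rangle.$$

Jensen's inequality gives $Y_{\boldsymbol n}\ge1$. Constants below may depend on $M$ and $\Theta$.

**Lemma 1.** *If $\boldsymbol n$ satisfies* (R1), *then $|\ln Y_{\boldsymbol n}-\frac12\lambda^2\sum_jt_j|\le CK^{1/2}$. Hence, uniformly on $\mathcal R$ and for $|\theta|\le\Theta$,*

$$\ln Y_{\boldsymbol n}=K\big(\tfrac12\chi\sigma_T^2\theta^2+o(1)\big).\tag{A2}$$

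*Proof.* We use a polymer expansion. Put $x_j=(n_j+1)/K$. By (R1), the $x_j$ are bounded and

$$\sum_jx_j^3\le(2M)^3+4K^{-5/2}(N+L)\le CK^{1/2}.\tag{A3}$$

*Factorization.* The Dyson series writes $Y_{\boldsymbol n}$ as a sum over closed paths $\boldsymbol n(\tau)$, $0\le\tau\le1$, integrated over the hopping times. Each hop contributes $\lambda$ times a matrix element of $T$. The path also carries the factor $\exp\{\lambda\int_0^1[V'(\boldsymbol n(\tau))-V'(\boldsymbol n)]d\tau\}$. For $h$ hops this factor is at most $A^h$, where $A=e^{\Theta UM}$.

The weight factorizes over the connected components of the set of bonds used. Let $\zeta(\gamma)$ be the total weight of the closed paths that have one component, with site set $\gamma$. Then

$$Y_{\boldsymbol n}=Z+\zeta({\rm ring}),\qquad Z=\sum_{\{\gamma_i\}}\prod_i\zeta(\gamma_i).$$

The sum runs over families of disjoint proper arcs, including the empty family. On a proper arc every bond is crossed an even number of times. All weights in $Z$ are therefore nonnegative, and $Z\ge1$.

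*Bound on one component.* Suppose bond $j$ is crossed $h_j$ times. Site $j$ then gains a boson $u_j=(h_{j-1}+h_j)/2$ times and loses one equally often. Pair each upward step with a downward step between the same two levels. The square roots belonging to site $j$ multiply to at most

$$(n_j+1)\cdots(n_j+u_j)=u_j!\binom{n_j+u_j}{u_j}.$$

The time integrals, the directions and the remaining factors give at most $\prod_j(|\lambda J|A)^{h_j}/h_j!$.

Now $\sum_jh_j=\sum_ju_j$ and $h_{j-1}!\,h_j!\ge(2u_j)!/4^{u_j}\ge(u_j!)^2/4^{u_j}$. On a proper arc the $u_j$ determine the $h_j$. On the ring they leave at most $2u_1+1\le3^{u_1}$ choices. So the paths with given $(u_j)$ have total absolute weight at most

$$\prod_{j\in\gamma}y^{u_j}\binom{n_j+u_j}{u_j},\qquad y=6|\lambda J|A=O(1/K).$$

For $r=1,2$, use $\binom{n+r+u}{r+u}\le\binom{n+r}r\binom{n+r+u}u$ and $n_j\le MK$ to get

$$\sum_{u\ge r}y^u\binom{n_j+u}u\le y^r\binom{n_j+r}r(1-y)^{-(n_j+r+1)}\le(C_1x_j)^r.\tag{A4}$$

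In particular, $|\zeta(\gamma)|\le\prod_{j\in\gamma}C_1x_j$.

*Summation.* By (R1), only boundedly many sites have $C_1x_j>1/2$. A product of $\ell$ factors $C_1x_j$ on distinct sites is thus at most $C2^{-\ell}$. This gives $|\zeta({\rm ring})|\le C2^{-L}$.

An arc of $\ell\ge3$ sites starting at $j$ has weight at most $C2^{-\ell}x_jx_{j+1}x_{j+2}$. By Eq. (A4) with $r=2$, paths on bond $j$ alone with four or more hops have weight at most $Cx_j^2x_{j+1}^2$. The total of both kinds is at most $C\sum_jx_j^3$.

There remain the paths with exactly two hops on bond $j$. Their intermediate energy change is at most $U(n_j+n_{j+1})$ in modulus, so their weight is

$$\zeta_j=\tfrac12\lambda^2t_j\,[1+O(x_j+x_{j+1})]\le Cx_jx_{j+1}.$$

Therefore $\sum_j\zeta_j=\frac12\lambda^2\sum_jt_j+O(\sum_jx_j^3)$. The upper bound follows from $\ln Z\le\sum_\gamma\zeta(\gamma)$ and Eq. (A3).

For the lower bound, keep only the weights $\zeta_j$ and admit the bonds one at a time. Admitting bond $j$ multiplies the partition function by at least $1+\zeta_j/[(1+\zeta_{j-1})(1+\zeta_{j+1})]$. Hence

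$$\ln Z\ge\sum_j\zeta_j-C\sum_j\zeta_j^2\ge\sum_j\zeta_j-C\sum_jx_j^3.$$

This proves the first claim. Property (R2) then gives Eq. (A2). ∎

## Appendix B: Counting the eigenstates

### 1. The interaction energy

For $\delta>0$, the *pattern* of $\boldsymbol n$ is the list of the sites with $n_j>\delta K$, together with their occupations. We identify a pattern $\mathfrak p$ with the set of configurations that have it, and put

$$m=\frac1K\sum_{n_j>\delta K}n_j,\qquad k=\frac1K\Big(\sum_{n_j>\delta K}n_j^2\Big)^{1/2}\le m.$$

Cutting off large occupations before tilting the measure is the method of Refs. [8,11].

**Lemma 2.** *Let $\delta\le\kappa/(2U\Theta)$. Uniformly for $|\theta|\le\Theta$ and for patterns with $m\le M$,*

$$\ln\mathbb E\big[1_{\mathfrak p}\,e^{\lambda(V-E_\infty)}\big]=K\big(-\kappa m+\tfrac12\theta Uk^2+\tfrac12\chi\sigma_V^2\theta^2\big)+O(1)+o(K).$$

*Proof.* Let $f(n)=v(n)-U\nu^2-2U\nu(n-\nu)$. The factorial moments of $p$ are $r!\,\nu^r$. They show that $f$ has mean zero, is uncorrelated with $n$, and has variance $\sigma_V^2$.

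The pattern occupies at most $M/\delta$ sites, so its weight under $p$ is $e^{-\kappa mK+O(1)}$. The other $L'=L-O(1)$ sites hold $N'=N-mK$ bosons. Consequently

$$V-E_\infty=\tfrac U2k^2K^2+\sum_{\rm other\ sites}f(n_j)+O(K).$$

For $n\le\delta K$ and large $L$ we have $|\lambda f(n)|\le\kappa n/2+1$. Taylor expansion then shows that the measure $p(n)1(n\le\delta K)e^{\lambda f(n)}$ has mass $1+\frac12\lambda^2\sigma_V^2+O(K^{-3})$. Its normalized version $q$ has mean $\nu+O(K^{-2})$.

The number $N'$ therefore differs from the mean of a sum of $L'$ independent $q$-variables by $O(K)=O(\sqrt L)$. The probabilities $q(0)$ and $q(1)$ are bounded below, and the third moments of $q$ are bounded above. The lattice local limit theorem [13] thus applies uniformly, and the sum equals $N'$ with probability of order $L^{-1/2}$. This cancels the probability of the original conditioning up to a constant. Multiplying the factors proves the lemma. ∎

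### 2. Removing the cutoff

Write $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Let $P$ and $P'$ be spectral projectors of Hermitian operators $H_1$ and $H_2$, on sets at distance at least 1. Comparing matrix elements gives, for any $X$,

$$\|PXP'\|_2\le\|P(H_1X-XH_2)P'\|_2.\tag{B1}$$

Define the probability distribution $\mu(\alpha,\boldsymbol n)=|\langle\boldsymbol n|\varphi_\alpha\rangle|^2/D$, and define $\mu'$ in the same way from $H'$. Both marginals are uniform. For a set $\mathcal A$ of configurations,

$$\mu(E_\alpha\ge x,\ \mathcal A)=\|1_{\mathcal A}\,1(H\ge x)\|_2^2/D.$$

The triangle inequality and Eq. (B1) with $X=1$ give

$$\mu(E_\alpha\ge x,\ \mathcal A)^{1/2}\le\mu'(E'_\alpha\ge x-1,\ \mathcal A)^{1/2}+\frac{\|H-H'\|_2}{\sqrt D}.\tag{B2}$$

The operator $H-H'$ is diagonal, is bounded by $UN^2$, and vanishes on $\mathcal R$. By Eq. (A1), the last term is at most $e^{-\kappa MK/4+o(K)}$. It is negligible at any prescribed exponential rate once $M$ is large.

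The same argument applies with $H$ and $H'$ exchanged, to lower tails, and to eigenvalue counts within $\mathcal H_S$.

### 3. Upper bounds

Let $\rho K$ be the number of bosons in the pattern outside one most occupied site.

**Proposition 1.** *For $z>0$,*

$$\mu\big(E_\alpha\ge E(z)-1\big)\le e^{-K(I-o(1))},\tag{B3}$$

$$\mu\big(E_\alpha\ge E(z)-1,\ n_{(1)}-n_{(2)}\le2\big)\le e^{-K(\tilde I-o(1))}.\tag{B4}$$

*If $F$ has a unique minimizer $k_*$, then for $\eta>0$ and all sufficiently small $\delta$,*

$$\mu\big(E_\alpha\ge E(z),\ \{|n_{(1)}/K-k_*|>\eta\ \text{ or }\ \rho>\eta\}\big)\le e^{-K(I+c)}.\tag{B5}$$

*Proof.* Define $G_\Theta$, $F_\Theta$ and $\tilde F_\Theta$ by restricting the supremum in $G$ to $0\le\theta\le\Theta$. The functions $F_\Theta$ and $\tilde F_\Theta$ are continuous, are at least $\kappa k$, and increase with $\Theta$ to $F$ and $\tilde F$. By compactness, their infima over any closed set converge to those of $F$ and $\tilde F$.

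Choose $\Theta$ and $M$ large, and then $\delta$ small. Markov's inequality and Lemmas 1 and 2 give

$$\mu'\big(E'_\alpha\ge E(z)-2,\ \mathfrak p\cap\mathcal R\big)\le\exp\Big\{-K\big[\kappa m+G_\Theta(z-\tfrac U2k^2)-o(1)\big]\Big\}.$$

At most $(1+LMK)^{M/\delta}=e^{o(K)}$ patterns meet $\mathcal R$. By Eqs. (A1) and (B2), it suffices to bound the square bracket from below on each event. The inequality $m\ge k$ gives Eq. (B3).

For Eq. (B4), put $k_1=n_{(1)}/K$. If the pattern has at least two sites, then $k_1\le m/2+1/K$. Since $k^2\le k_1m$, we get $\sqrt2\,k\le m+1/K$. If it has at most one site, then $k=m\le\delta+2/K$. In both cases the bracket is at least $\tilde F_\Theta(k)-\kappa\delta-o(1)$. Let $L\to\infty$, then $\delta\to0$, then $\Theta\to\infty$.

For Eq. (B5), take $\delta\le\eta/2$. A nonempty pattern has $m=k_1+\rho$ and $k_1^2\le k^2\le k_1^2+k_1\rho$. Hence $k_1\le k\le k_1+\rho/2$ and $m\ge k+\rho/2$.

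If $\rho>\eta/2$, the bracket is at least $F_\Theta(k)+\kappa\eta/4-o(1)$. Otherwise $|k-k_1|\le\eta/2$, which also holds for the empty pattern, and the event forces $|k-k_*|\ge\eta/2$. For large $\Theta$, both cases cost strictly more than $I$. ∎

### 4. Lower bound and proofs of Theorems 1 and 2

Fix $\xi>0$. Choose $k\ge0$ and $\theta_0\ge0$ with

$$\tfrac U2k^2+\chi\sigma^2\theta_0=z+2\xi.$$

For $\chi=1$ take $k$ to be a minimizer of $F$, and for $\chi=0$ take $\theta_0=0$. Let $\Theta=\theta_0+\xi/\sigma^2$. Let $\mathfrak p$ consist of one site with $\lceil kK\rceil$ bosons, or be empty if $k=0$. Take $\delta\le\kappa/(4U\Theta)$, with $\delta<k$ if $k>0$.

The projector on $\mathcal H_S$ is $P_S=(2L)^{-1}\sum_gg$. By (R3), a path from $\boldsymbol n\in\mathcal R$ to $g\boldsymbol n$ with $g\ne1$ needs at least $c_0L/2$ hops. The total absolute weight of such paths is at most

$$\sum_{h\ge c_0L/2}\frac{(|\lambda|A|J|N)^h}{h!}\le e^{-L}$$

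for large $L$. Thus $\langle\boldsymbol n|P_S\,e^{\lambda(H'-V(\boldsymbol n))}|\boldsymbol n\rangle=Y_{\boldsymbol n}(1+o(1))/2L$.

Let $\omega$ be the distribution of $X=(E'_\alpha-E_\infty)/K^2$ under $\mu'$, restricted to eigenstates in $\mathcal H_S$ and to $\boldsymbol n\in\mathfrak p\cap\mathcal R$. We do not normalize it. By Lemmas 1 and 2,

$$\ln\int e^{\theta KX}d\omega=K\big(-\kappa k+\tfrac12\theta Uk^2+\tfrac12\chi\sigma^2\theta^2+o(1)\big),\qquad|\theta|\le\Theta.$$

Here the restriction to $\mathcal R$ is harmless. By Cauchy-Schwarz and Lemma 2 at $2\theta$, the omitted part of the expectation in Lemma 2 is at most $e^{C_2K}\,\mathbb P(\mathcal R^c)^{1/2}$. The constant $C_2$ does not depend on $M$, which we take large.

Tilt $\omega$ by $e^{\theta_0KX}$ and normalize. Markov's inequality at $\theta_0\pm\xi/\sigma^2$ shows that $|X-z-2\xi|\le\xi$ with probability tending to 1. Undoing the tilt,

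$$\omega(X\ge z+\xi)\ge\exp\Big\{-K\big(\kappa k+\tfrac12\chi\sigma^2\theta_0^2+\theta_0\xi+o(1)\big)\Big\}.$$

Pass to $H$ as in Eq. (B2) and let $\xi\to0$. We find at least $De^{-K(I(z)+o(1))}$ eigenvalues above $E(z)$ in $\mathcal H_S$.

By Eq. (B3) and the strict monotonicity of $I$, a negligible part of them lies above $E(z+w)$. Together with Eq. (B3) at $z$, this proves Theorem 1.

Now divide Eq. (B5) by $|\mathcal S|/D$. The probability of the excluded event, averaged over the shell, is at most $e^{-cK}$. For $\delta<\eta$, the condition $\rho\le\eta$ implies $n_{(2)}\le\eta K$. Markov's inequality over $\alpha$ proves Theorem 2. ∎

## Appendix C: Lifetime of the condensate

### 1. The bottleneck

Quantum bottleneck arguments appear in Refs. [14,15]. We need a version for an energy shell that is linear in time, since a quadratic bound would halve the exponent in Eq. (7).

Let $P$ project on the shell, $P_1$ on energies at least $E(z)-1$, and $Q$ on configurations with $n_{(1)}-n_{(2)}\le2$. One hop changes $n_j-\max_{i\ne j}n_i$ by at most 2. A hop into or out of the range of $\Pi_j$ therefore starts and ends in the range of $Q$. This gives

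$$C_j:=[H,\Pi_j]=QC_jQ,\qquad\|C_j\|\le2|J|N.$$

Let $f_j(t)={\rm Tr}[P\,\Pi_j(t)\Pi_j]$. Since $P$ commutes with $H$,

$$|f_j'(t)|=\big|{\rm Tr}\big[PQC_jQe^{-iHt}\Pi_jPe^{iHt}\big]\big|\le\|QP\|_2\,\|C_j\|\,\|Qe^{-iHt}\Pi_jP\|_2.$$

Insert $1=P_1+(1-P_1)$ before $\Pi_j$ and use Eq. (B1):

$$\|Qe^{-iHt}\Pi_jP\|_2\le\|QP_1\|_2+\|C_jP\|_2\le(1+\|C_j\|)\,\|QP_1\|_2.$$

By Eq. (B4), $\|QP\|_2^2\le\|QP_1\|_2^2\le De^{-K(\tilde I-o(1))}$. Integrating in time and summing over $j$ gives, for all $t$,

$$\Phi(t):=\sum_j\sum_{\alpha\in\mathcal S}\sum_\beta|\langle\varphi_\beta|\Pi_j|\varphi_\alpha\rangle|^2\big[1-\cos\big((E_\beta-E_\alpha)t\big)\big]\le|t|\,D\,e^{-K(\tilde I-o(1))}.\tag{C1}$$

### 2. Proof of Theorem 3

Choose $b<b'<B$ and put $\Omega=e^{-b'K}$. Define

$$W_\alpha=\sum_j\ \sum_{\beta:\,|E_\beta-E_\alpha|>\Omega}|\langle\varphi_\beta|\Pi_j|\varphi_\alpha\rangle|^2.$$

Average Eq. (C1) over $0\le t\le2/\Omega$. For frequencies larger than $\Omega$ in modulus, the square bracket has average at least $1/2$. With Theorem 1 we obtain

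$$\frac1{|\mathcal S|}\sum_{\alpha\in\mathcal S}W_\alpha\le e^{-K(B-b'-o(1))}.$$

Hence $W_\alpha\le e^{-cK}$ for almost all $\alpha$. The spectral decomposition gives

$$\sum_j\big\|e^{-i(H-E_\alpha)t}\varphi_{\alpha,j}-\varphi_{\alpha,j}\big\|^2\le\Omega^2t^2+4W_\alpha.$$

This is the second bound in Eq. (6). The first follows from $1-\sum_j\Pi_j\le Q$, Eq. (B4), Theorem 1 and Markov's inequality. ∎

### 3. Proof of Corollary 1

Here $K^2=L$. Take $\eta'>0$ small, $\Theta>(I+1)/\eta'$, and $\delta\le\kappa/(2U\Theta)$ small enough for Eq. (B5) at $\eta'$. Consider

$$\Sigma=\sum_j(-1)^jv(n_j)1(n_j\le\delta K).$$

Under the product law, expand each factor of the mean of $e^{\pm\Theta\Sigma/K}$ as in Lemma 2. The linear terms cancel between even and odd sites, and the rest is $e^{O(L/K^2)}=O(1)$. Therefore

$$\mathbb P(|\Sigma|>\eta'L)\le C\sqrt L\,e^{-\Theta\eta'K}\le e^{-K(I+c)}.$$

Let $O=z\sum_j(-1)^j\Pi_j$. Outside this event and the set of configurations in Eq. (B5), we have $|\mathcal I-O|\le C\eta'$, with $C$ independent of $\eta'$. Also $\|\mathcal I\|\le CL$. For almost all $\alpha$ it follows that $\|(\mathcal I-O)\varphi_\alpha\|\le C\eta'+o(1)$.

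By Eq. (6) and Cauchy-Schwarz, $\|(e^{-i(H-E_\alpha)t}-1)O\varphi_\alpha\|\to0$ uniformly for $|t|\le e^{bK}$, and $\|O\varphi_\alpha\|^2\to z^2$. Finally,

$$\langle\varphi_\alpha|\mathcal I(t)\mathcal I|\varphi_\alpha\rangle=\langle\mathcal I\varphi_\alpha|e^{-i(H-E_\alpha)t}|\mathcal I\varphi_\alpha\rangle.$$

Taking $\eta'$ small proves the claim. ∎

### 4. Proof of Corollary 2

Let $P_V=1(V\ge E(z))$. For $a>1/3$ the rates do not depend on $J$. Theorem 1 and Eq. (B4) at $J=0$ then show that ${\rm Tr}\,P_V=De^{-K(I(z)+o(1))}$, and that almost all these Fock states have a unique maximum.

Choose $0<\xi<z$ with $\tilde I(z-\xi)-I(z)>b$, and let $\tilde P=1(H\ge E(z-\xi))$. By Eq. (A2) with $\chi=0$ and $\theta=-\Theta$, each $\boldsymbol n\in\mathcal R$ has weight at most $e^{-\Theta\xi K+o(K)}$ on the $H'$-energies below $V(\boldsymbol n)-\xi K^2+1$. Take $\Theta$ and $M$ large and use Eqs. (A1) and (B2). This gives

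$$\|(1-\tilde P)P_V\|_2^2\le De^{-K(I(z)+1)}.$$

Since $(1-\Pi_j)e^{-iHt}\Pi_j=(1-\Pi_j)[e^{-iHt},\Pi_j]$,

$$\sum_j\|(1-\Pi_j)e^{-iHt}\Pi_jP_V\|_2^2\le4\tilde\Phi(t)+2L\|(1-\tilde P)P_V\|_2^2.$$

Here $\tilde\Phi$ is the quantity in Eq. (C1) for the shell with parameters $z-\xi$ and $w=\infty$. At $t=t_L$ the right side is at most $e^{-cK}\,{\rm Tr}\,P_V$. The left side is the sum of the escape probabilities of the Fock states with a unique maximum. Markov's inequality completes the proof. ∎
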